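# The Kuang–Zhang gradient estimate from a single sum of squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuang and Zhang proved that every positive solution $u=e^{-f}$ of the conjugate heat equation along a closed Ricci flow satisfies $2\Delta f-|\nabla f|^2+R\le 2n/\tau$ if $R\ge0$. Without a sign condition on $R$, they obtained the bound $3n/\tau$ on the second half of the time interval. We give one short argument for both statements, with no barrier, no case distinction and no lower bound on curvature. It proves the stronger bound $\pi^2n/(8\tau)$ for every closed Ricci flow and at all times. A change of weights gives the sharp bound $n/\tau$ when $R\ge 0$.

## 1. Introduction

Let $g(t)$, $0<t<T$, be a smooth solution of the Ricci flow $\partial_tg=-2\,\mathrm{Ric}$ on a closed $n$-manifold $M$. Let $u$ be a positive $C^{2,1}$ solution of the conjugate heat equation
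$$u_t+\Delta u-Ru=0 .$$
Put
$$\tau=T-t,\qquad f=-\log u,\qquad q=2\Delta f-|\nabla f|^2+R .$$
The usual normalization $u=(4\pi\tau)^{-n/2}e^{-f}$ changes $f$ by a function of time, so it gives the same $q$.

**Theorem KZ** (Kuang–Zhang [KZ, Theorem 2.1]).

(i) *If $R\ge0$, then $q\le 2n/\tau$ on $M\times(0,T)$.*

(ii) *Without any assumption on $R$, $q\le 3n/\tau$ on $M\times[T/2,T)$.*

### Previous work

Perelman [P, §9] proved a related inequality for the fundamental solution; see Ni [N] for a detailed proof.

For general solutions, Kuang and Zhang derive the evolution equation of $q$ and compare $q$ with a barrier $c/(\tau+\varepsilon)$ by the maximum principle. They distinguish two sign cases for (i) and three for (ii), and in each part they build a piecewise defined potential. Part (ii) also uses Hamilton's estimate $R\ge-n/(2t)$.

X. Cao [C, Theorem 1.3] proved (i) independently. He specializes a general evolution formula for Harnack quantities and applies the maximum principle without sign cases. The simplest published proofs I know are Cao's for (i) and the original one for (ii).

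X. Cao and Z. Zhang [CZ, Theorem 4.1] showed that $\max_Mq$ is nondecreasing in $t$, whatever the sign of $R$. Together with (ii), this gives $q\le 6n/\tau$ at all times. Related local and noncompact estimates appear in [KZ, §3], [A] and [CZhu].

### What is new

The split into (i) and (ii) turns out to be unnecessary. We prove the following statement directly.

**Theorem 1.** *With no curvature assumption,*
$$q\le\frac{\pi^2}{8}\,\frac n\tau\qquad\text{on } M\times(0,T).$$

Since $\pi^2/8<1.24$, this contains both parts of Theorem KZ. The whole proof is in Section 2. The idea is to take a positive solution $v$ of the forward heat equation and average against $uv\,dV$. We then interpolate between the averages of $q$ and of $-|\nabla\log v|^2$ with weights $\cos^2\theta$ and $\sin^2\theta$. The derivative of this interpolation is a sum of two squares minus a constant.

Section 3 compares the proof with the earlier ones. Section 4, which is not needed for Theorem KZ, proves a sharp complement.

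**Theorem 2.** *Let $t_0\in(0,T)$ and $\rho\in\mathbb R$. If $R\ge\rho$ on $M\times[t_0,T)$, then*
$$q(\cdot,t_0)\le\frac{n}{T-t_0}-\frac\rho3 .$$
*In particular $q\le n/\tau$ when $R\ge0$, and here $n$ cannot be replaced by a smaller constant.*

To my knowledge, Theorems 1 and 2 and the identity (7) below are new. The following ingredients are known.

- Identity (3) is the steady form of Perelman's identity [P, Proposition 9.1], and is also the starting point of [KZ].
- Identity (4) is the familiar Bochner formula for the heat equation under Ricci flow; see [Z].
- Testing against a forward heat solution goes back to [P, §9] and [N].
- Bakry and Ledoux [BL] gave a semigroup proof of the classical Li–Yau inequality. See [Lee] and [GP] for later duality proofs.
- The symmetric treatment of the two factors of $uv$ is standard for entropic interpolations [Léo].

No result from these papers is assumed. In particular, (3) and (4) are proved below.

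## 2. Proof of Theorem 1

We use Bochner's formula
$$\Delta|\nabla\phi|^2=2\nabla\phi\cdot\nabla\Delta\phi+2|\nabla^2\phi|^2+2\,\mathrm{Ric}(\nabla\phi,\nabla\phi)$$
and the textbook variation formulas for the Ricci flow [CLN, Chapter 2]:
$$\partial_t\,dV=-R\,dV,\qquad R_t=\Delta R+2|\mathrm{Ric}|^2,$$
$$\partial_t|\nabla\phi|^2=2\nabla\phi\cdot\nabla\phi_t+2\,\mathrm{Ric}(\nabla\phi,\nabla\phi),\qquad 
\partial_t\Delta\phi=\Delta\phi_t+2\langle \mathrm{Ric},\nabla^2\phi\rangle .$$
From linear parabolic theory we need two facts: $u$ is smooth, and the heat equation with smooth positive initial data has a smooth positive solution.

Fix $0<t_0<t_1<T$. Let $v=e^{-h}$ solve $v_t=\Delta v$ on $[t_0,t_1]$, with any smooth positive initial value satisfying $\int uv\,dV=1$ at $t_0$. The equations for $u$ and $v$ read
$$f_t+\Delta f-|\nabla f|^2=-R,\qquad h_t-\Delta h+|\nabla h|^2=0. \tag{1}$$
Their linearizations are
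$$L=\partial_t+\Delta-2\nabla f\cdot\nabla,\qquad \tilde L=\partial_t-\Delta+2\nabla h\cdot\nabla .$$
Write $S=\mathrm{Ric}+\nabla^2f$ and $H=\nabla^2h$.

**Step 1: two pointwise identities.** By (1),
$$q=-2f_t+|\nabla f|^2-R. \tag{2}$$
We apply $L$ to each term. The first line below is the time derivative of the equation for $f$. The second follows from Bochner's formula, the formula for $\partial_t|\nabla f|^2$, and (1). The third is the definition of $L$.
$$
\begin{aligned}
Lf_t&=-R_t-2\langle\mathrm{Ric},\nabla^2f\rangle+2\,\mathrm{Ric}(\nabla f,\nabla f),\\
L|\nabla f|^2&=2|\nabla^2f|^2+4\,\mathrm{Ric}(\nabla f,\nabla f)-2\nabla f\cdot\nabla R,\\
LR&=R_t+\Delta R-2\nabla f\cdot\nabla R .
\end{aligned}
$$
Adding these with coefficients $-2,\,1,\,-1$ gives
$$Lq=(R_t-\Delta R)+4\langle\mathrm{Ric},\nabla^2f\rangle+2|\nabla^2f|^2=2|S|^2. \tag{3}$$
For $|\nabla h|^2$, the Ricci terms from $\partial_t$ and from Bochner's formula cancel:
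$$\tilde L|\nabla h|^2=2\nabla h\cdot\nabla\big(h_t-\Delta h+|\nabla h|^2\big)-2|H|^2=-2|H|^2. \tag{4}$$

**Step 2: averaging.** Let $d\mu=uv\,dV=e^{-f-h}dV$, so that $\partial_t\,d\mu=(u\Delta v-v\Delta u)\,dV$. Moving the Laplacian off $v$, or alternatively off $u$, gives for every smooth $\phi$
$$\frac d{dt}\int\phi\,d\mu=\int L\phi\,d\mu=\int\tilde L\phi\,d\mu .$$
In particular $\mu$ has mass one at all times. Set
$$Q=\int q\,d\mu,\qquad J=\int|\nabla h|^2\,d\mu\ \ge0 .$$
By (3) and (4),
$$Q'=2\int|S|^2d\mu,\qquad J'=-2\int|H|^2d\mu. \tag{5}$$
Integration by parts gives
$$\int\Delta(f-h)\,d\mu=\int\nabla(f-h)\cdot\nabla(f+h)\,d\mu=\int\big(|\nabla f|^2-|\nabla h|^2\big)d\mu .$$
Since $\operatorname{tr}S=R+\Delta f$ and $\operatorname{tr}H=\Delta h$, this says exactly that
$$Q+J=\int(\operatorname{tr}S+\operatorname{tr}H)\,d\mu. \tag{6}$$

**Step 3: the sum of squares.** Let $\omega=\dfrac{\pi}{2(t_1-t_0)}$, and put $c=\cos\omega(t-t_0)$ and $s=\sin\omega(t-t_0)$. By (5), (6) and $c^2+s^2=1$,
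$$
\begin{aligned}
(c^2Q-s^2J)'&=c^2Q'-s^2J'-2\omega sc\,(Q+J)\\
&=2\int\Big(\big|cS-\tfrac{\omega s}{2}\,g\big|^2+\big|sH-\tfrac{\omega c}{2}\,g\big|^2\Big)d\mu-\frac{n\omega^2}{2}.
\end{aligned}\tag{7}
$$
The function $c^2Q-s^2J$ equals $Q(t_0)$ at $t_0$ and equals $-J(t_1)\le0$ at $t_1$. Integrating (7) therefore gives
$$Q(t_0)\le\frac{n\omega^2}{2}(t_1-t_0)=\frac{\pi^2n}{8(t_1-t_0)} .$$
At time $t_0$, the measure $\mu$ is an arbitrary probability measure with smooth positive density. Hence the same bound holds for $\max_Mq(\cdot,t_0)$. Letting $t_1\to T$ proves Theorem 1, and with it both parts of Theorem KZ. ∎

## 3. Comparison with the earlier proofs

All three proofs use some form of (3). They differ in how they relate $q$ to $S$.

The proofs in [KZ] and [C] use the pointwise relation
$$q=2\operatorname{tr}S-|\nabla f|^2-R. \tag{8}$$
Its last term has no sign. That term is the reason for the hypothesis in (i), for the restriction $t\ge T/2$ in (ii), and for the use of Hamilton's estimate.

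We use (6) instead. There the remainder is $-J$, which always has the right sign, and the decrease of $J$ in (5) controls the extra Hessian $H$. The scalar curvature never has to be estimated.

| | Kuang–Zhang | Cao | Section 2 |
|---|---|---|---|
| Parts covered | (i) and (ii), separately | (i) | both at once |
| Lower bound on $R$ | assumed in (i), Hamilton's estimate in (ii) | assumed | none |
| Barrier comparisons | two | one | none |
| Sign cases | five | none | none |
| Auxiliary object | two piecewise potentials | none | one heat solution |
| Bound on $\tau q$ | $2n$ and $3n$ | $2n$ | $\pi^2n/8$ |

The cost is the one-line identity (4) and the integrations by parts in Step 2. The computation of (3) is also shorter than in those papers, because (2) lets us obtain it by differentiating the equation in time.

**Remark.** Step 1 also gives a very short maximum principle proof of Theorem KZ, if one grants Hamilton's estimate $R\ge-n/(2t)$ for closed Ricci flows on $(0,T)$. It uses Cao's square $|S-g/\sigma|^2\ge0$, where $\sigma=t_1-t$. By (3) and (8),
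$$L(\sigma q)=2\sigma|S|^2-q\ \ge\ 4\operatorname{tr}S-\frac{2n}\sigma-q\ \ge\ q+2R-\frac{2n}\sigma .$$
A positive maximum of $\sigma q$ on $M\times[t_0,t_1]$ occurs at a time $t<t_1$. At that point $L(\sigma q)\le0$, and so $\sigma q\le 2n-2\sigma R$. The right side is at most $2n$ if $R\ge0$. It is at most $2n+n\sigma/t\le3n$ if $t_0\ge T/2$. Letting $t_1\to T$ gives (i) and (ii).

This removes the sign cases and potentials from [KZ]. Unlike Section 2, it still needs a lower bound on $R$, and it does not give Theorem 1.

## 4. Proof of Theorem 2

Fix $t_1\in(t_0,T)$ and let $\ell=t_1-t_0$. Translate time and rescale parabolically so that $[t_0,t_1]$ becomes $[0,1]$. This multiplies $q$ and $R$ by $\ell$, so now $R\ge\ell\rho$.

Keep the notation of Section 2, and put
$$r=1-t,\qquad C=\int\nabla f\cdot\nabla h\,d\mu .$$
Integration by parts gives $\int\Delta f\,d\mu=\int|\nabla f|^2d\mu+C$ and $\int\Delta h\,d\mu=J+C$. Therefore
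$$Q=\int(|\nabla f|^2+R)\,d\mu+2C,\qquad \int\operatorname{tr}S\,d\mu=Q-C,\qquad\int\operatorname{tr}H\,d\mu=J+C. \tag{9}$$
Expanding $|rS-g/2|^2\ge0$ and $|tH-g/2|^2\ge0$, and using (5) and (9), we get
$$(r^2Q)'\ge-2rC-\frac n2,\qquad (t^2J)'\le-2tC+\frac n2 .$$
Let $G=(1+t)\,r^2Q-r\,t^2J$. Then
$$
\begin{aligned}
G'&=r^2Q+t^2J+(1+t)(r^2Q)'-r\,(t^2J)'\\
&\ge r^2Q+t^2J-2rC-n\\
&=\int\big(|r\nabla f-t\nabla h|^2+r^2R\big)\,d\mu-n\\
&\ge r^2\ell\rho-n .
\end{aligned}
$$
The third line uses the first formula in (9) and $2r^2-2r=-2rt$.

Since $G(0)=Q(0)$ and $G(1)=0$, integration gives $Q(0)\le n-\ell\rho/3$. The initial measure is arbitrary, so this bound holds pointwise for $q(\cdot,0)$. Undoing the scaling gives $q(\cdot,t_0)\le n/\ell-\rho/3$. Now let $t_1\to T$.

For sharpness, take the static flat torus $\mathbb R^n/\mathbb Z^n$ and
$$u(x,t)=(4\pi\tau)^{-n/2}\sum_{k\in\mathbb Z^n}e^{-|x-k|^2/(4\tau)} .$$
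At $x=0$ the gradient of $u$ vanishes by symmetry. By (2),
$$q(0,t)=-2\,\partial_\tau\log u(0,t)=\frac n\tau+o(1)\qquad\text{as }\tau\to0 .$$
So the constant $n$ is optimal among flows with $R\ge0$. ∎

The best universal constant $\kappa$ in the inequality $q\le\kappa n/\tau$, with no curvature assumption, thus lies in $[1,\pi^2/8]$. I do not know its exact value.
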